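\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Blocks and Rogers--Ramanujan type bijections]{Blocks of the Ariki--Koike algebras and Rogers--Ramanujan type bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern, Li, Stanton, Xue and Yee found bivariate generating functions for the simple modules in the blocks of the Ariki--Koike algebras of level $2$ with Hecke parameter $-1$. We prove a bivariate product formula for every level $m$ and every root of unity, by a bijection that uses no signs and no auxiliary factor. At the parameter $-1$, the bijection takes Kleshchev multipartitions to pairs of overpartitions with congruence conditions modulo $m+2$, and it determines the number of simple modules in every block. For every root of unity, we also show that the Ariki--Mathas product, which counts all simple modules, divides the generating function of each string of blocks, and that the quotient has nonnegative coefficients.
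\end{abstract}

\maketitle

\section{Introduction}

A theorem of Rogers--Ramanujan type equates partitions subject to inequalities with partitions subject to congruences. Direct bijections for such theorems are rare. For the Rogers--Ramanujan identities themselves, the proof of Garsia and Milne \cite{GM} needs the involution principle, and the proof of Corteel \cite{Cor} treats the identities only after both sides have been multiplied by the partition generating function. We show that the simple modules of the Ariki--Koike algebras satisfy a theorem of this type that takes the blocks into account and has a direct bijective proof for every modulus.

Fix integers $e\ge2$, $m\ge1$ and $1\le s_1\le\cdots\le s_m\le e$, and let $\zeta$ be a primitive $e$-th root of unity. Consider the Ariki--Koike algebras of the groups $G(m,1,n)$, $n\ge0$, with parameters $\zeta;\zeta^{s_1},\ldots,\zeta^{s_m}$. Their simple modules are labeled by the set $\cK$ of Kleshchev multipartitions \cite{Ari,AM}. Let $C_i(\lambda)$ be the number of nodes of $\lambda$ with residue $i$ modulo $e$. Two simple modules lie in the same block exactly when all these numbers agree \cite{LM}.

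To describe the products, put $t:=e+m$, extend the charges by $s_{c+m}:=s_c+e$, and set
\[
p_c:=s_c+c-1\qquad(c\in\Z).
\]
This sequence is strictly increasing, with $p_{c+m}=p_c+t$ and $p_0<0<p_1$. An integer that is not one of the $p_c$ is a \emph{gap}. A \emph{hook} is a pair $(c,z)$ with $1\le c\le m$ and $z<p_c$ a gap, and its length is $p_c-z$. Let $\cE$ be the set of finite multisets $\eta$ of hooks, and let $|\eta|$ be the sum of the lengths. Thus $\cE$ is a set of colored partitions with congruence conditions modulo $t$, and
\[
H(q):=\sum_{\eta\in\cE}q^{|\eta|}=\prod_{\text{hooks }(c,z)}\frac{1}{1-q^{p_c-z}}.
\]
In this notation, the total number of simple modules is given as follows; see \cite{DDJ,FW,Tin} for this form of the product.

\begin{theorem}[Ariki--Mathas \cite{AM}]\label{thm:AM}
We have
\begin{equation}\label{eq:AM}
A(q):=\sum_{\lambda\in\cK}q^{|\lambda|}=H(q)\prod_{n\ge1}\frac{1-q^{en}}{1-q^{tn}}.
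\end{equation}
\end{theorem}

Chern, Li, Stanton, Xue and Yee \cite{CLSXY} gave a $q$-series proof of \eqref{eq:AM} for $e=2$. For $e=m=2$, they also refined it by the statistic
\[
\omega(\lambda):=C_0(\lambda)-C_1(\lambda),
\]
obtaining one product or a sum of two products. Chern \cite{Che} has since studied finite versions for $m=2$. For larger $m$, the generating functions of the blocks are string functions of $A_1^{(1)}$. Kac and Peterson \cite{KP} expressed these by alternating indefinite theta series, and Stanton, Xue and Yee \cite{SXY} have recently studied them in connection with Kleshchev multipartitions.

Our first result gives a single product for all $e$ and $m$. The size has to be replaced by another invariant of the block, namely
\[
\deg\lambda:=|\lambda|-\frac{C_0(\lambda)+C_1(\lambda)}2+\frac{\omega(\lambda)^2}2 .
\]

\begin{theorem}\label{thm:main}
There is an explicit bijection $\lambda\mapsto(\eta,\alpha,\beta)$ from $\cK$ to the set of triples in which $\eta\in\cE$, $\alpha$ is a partition into distinct parts from $\{-p_c: c\le0\}$, and $\beta$ is a partition into distinct parts from $\{p_c:c\ge1\}$. It satisfies
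\[
\deg\lambda=|\eta|+|\alpha|+|\beta|,\qquad \omega(\lambda)=\ell(\alpha)-\ell(\beta),
\]
where $\ell$ denotes the number of parts. In particular,
\begin{equation}\label{eq:main}
\sum_{\lambda\in\cK}y^{\omega(\lambda)}q^{\deg\lambda}
=H(q)\prod_{c=1}^m\prod_{n\ge1}\big(1+yq^{tn-p_c}\big)\big(1+y^{-1}q^{t(n-1)+p_c}\big).
\end{equation}
\end{theorem}

When $e=2$, we have $\deg\lambda=(|\lambda|+\omega(\lambda)^2)/2$, so the two statistics determine the block. For $0\le a\le m$, let $\Lambda^{a,m}$ be the set of $m$-tuples $\pi$ of strict partitions with
\[
\pi^{(c)}_1\le\ell(\pi^{(c+1)})+\delta_{c,a}\qquad(1\le c<m),
\]
where the first $a$ components have charge $0$ and the others have charge $1$. Up to conjugation, these are the Kleshchev multipartitions for $\zeta=-1$; see \cite{CLSXY,Mat}. Write $\Lambda^{a,m}_\omega(n)$ for those of size $n$ with statistic $\omega$. Recall that an overpartition is a partition in which the first occurrence of each part size may be overlined.

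\begin{corollary}\label{cor:two}
There is an explicit bijection from $\Lambda^{a,m}_\omega(n)$ to the set of pairs of overpartitions of total size $(n+\omega^2)/2$ such that
\begin{itemize}
\item[(i)] the first has no part $\equiv0,\,a+1\pmod{m+2}$;
\item[(ii)] the second has no part $\equiv0,\,-a-1\pmod{m+2}$;
\item[(iii)] the number of overlined parts in the first, minus the number in the second, is $\omega$.
\end{itemize}
Hence, with congruences taken modulo $m+2$,
\begin{equation}\label{eq:two}
\sum_{\omega,n}|\Lambda^{a,m}_\omega(n)|\,y^\omega q^{(n+\omega^2)/2}
=\prod_{\substack{k\ge1\\k\not\equiv0,\,a+1}}\frac{1+yq^k}{1-q^k}
\prod_{\substack{k\ge1\\k\not\equiv0,\,-a-1}}\frac{1+y^{-1}q^k}{1-q^k}.
\end{equation}
\end{corollary}

For example, $\Lambda_0^{1,3}(4)$ consists of
\[
(\emptyset,\emptyset,4),\quad(\emptyset,\emptyset,3+1),\quad(\emptyset,1,2+1),\quad(1,\emptyset,3),\quad(1,1,2),
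\]
and the five pairs of overpartitions are
\[
(1+1,\emptyset),\quad(1,1),\quad(\emptyset,1+1),\quad(\emptyset,2),\quad(\overline1,\overline1).
\]

Our second result keeps all $e$ residues. For $\mathbf b\in\Z^e$, let $l(\mathbf b)$ be the number of $\lambda\in\cK$ with $(C_0(\lambda),\ldots,C_{e-1}(\lambda))=\mathbf b$. This is the number of simple modules in the corresponding block. Put $\mathbf1:=(1,\ldots,1)$.

\begin{theorem}\label{thm:factor}
There are a subset $\cK^\circ\subseteq\cK$ and an explicit bijection $\lambda\mapsto(\lambda^\circ,\eta,\gamma)$ from $\cK$ to the set of triples with $\lambda^\circ\in\cK^\circ$, $\eta\in\cE$ and $\gamma$ a partition, such that
\[
C_i(\lambda)=C_i(\lambda^\circ)+|\eta|+t|\gamma|\qquad\text{for every }i.
\]
Consequently, if $l^\circ$ is the analogue of $l$ for $\cK^\circ$, then for every $\mathbf b\in\Z^e$,
\begin{equation}\label{eq:factor}
\sum_{w\in\Z}l(\mathbf b+w\mathbf1)\,q^w
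=\frac{A(q)}{\prod_{n\ge1}(1-q^{en})}\sum_{w\in\Z}l^\circ(\mathbf b+w\mathbf1)\,q^w .
\end{equation}
\end{theorem}

In Lie-theoretic terms, every string function of a standard $A_{e-1}^{(1)}$-module is the principally specialized character of that module times a series with nonnegative coefficients.

As an identity of power series, \eqref{eq:two} can also be obtained from known results. One identifies the left side with a sum of string functions, and then compares two formulas for the unitary characters of the $N=2$ superconformal algebra \cite{Mts,RY}. To our knowledge, the bijections are new for all $e$, and \eqref{eq:main} and \eqref{eq:factor} have not been stated before for $e\ge3$. We have not been able to consult the full text of \cite{SXY}.

The proofs combine two existing ideas. The first is to move a block by the affine Weyl group until some runners of the abacus are far from the others. This comes from the theory of Rouquier blocks \cite{Lyl,Web} and of runner removal \cite{JM}. We show that it turns the labels of simple modules into the twisted cylindric partitions of Burge \cite{Bur} and Gessel--Krattenthaler \cite{GK}. The second is the local form of the Robinson--Schensted--Knuth correspondence \cite{Pak}. Langer \cite{Lan} used local rules to prove Borodin's formula \cite{Bor} for ordinary cylindric partitions, and we carry this method over to the twisted case.

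Section~\ref{sec:prel} collects definitions and two lemmas on abaci. The two steps just described occupy Sections~\ref{sec:split} and~\ref{sec:twist}. Section~\ref{sec:proofs} proves the results above, and Section~\ref{sec:end} contains some remarks.

\section{Preliminaries}\label{sec:prel}

\subsection{Partition definitions}

Let $\lambda=(\lambda^{(1)},\ldots,\lambda^{(m)})$ be a multipartition, extended by $\lambda^{(c+m)}:=\lambda^{(c)}$. The node in row $i$ and column $k$ of $\lambda^{(c)}$ has \emph{residue} $k-i+s_c \bmod e$. Sizes and the numbers $C_i$ are always taken over $1\le c\le m$. With $\Lambda_i$ and $\alpha_i$ the fundamental weights and simple roots of $A_{e-1}^{(1)}$, put
\[
\Lambda:=\sum_{c=1}^m\Lambda_{s_c},\qquad \wt\lambda:=\Lambda-\sum_{i\in\Z/e\Z}C_i(\lambda)\alpha_i .
\]
The weight determines all the $C_i$.

\begin{definition}
We call $\lambda$ a \emph{FLOTW multipartition} if
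\begin{itemize}
\item[(i)] $\lambda^{(c)}_i\ge\lambda^{(c+1)}_{i+s_{c+1}-s_c}$ for all $c\in\Z$ and $i\ge1$;
\item[(ii)] for each $k\ge1$, some residue does not occur at the end of any row of length $k$.
\end{itemize}
\end{definition}

We use two published facts.

\smallskip
\noindent\textbf{(F1)} The Kleshchev multipartitions, for any ordering of the charges, form a crystal isomorphic to the highest weight crystal $B(\Lambda)$, with the weight above \cite{AM}. So do the FLOTW multipartitions \cite{FLOTW,Jac}. In each case the operators $\tilde e_i,\tilde f_i$ remove or add a node by a signature rule. The isomorphism between the two crystals is computed by reducing a multipartition to the empty one in the first, and retracing the same steps in the second.

\smallskip
\noindent\textbf{(F2)} Let $r_i$ be a simple reflection, $\mu$ a weight, and $k=\langle\mu,\alpha_i^\vee\rangle$. The map $\tilde f_i^{\,k}$ if $k\ge0$, or $\tilde e_i^{\,-k}$ if $k<0$, is a bijection from the elements of $B(\Lambda)$ of weight $\mu$ to those of weight $r_i\mu$ \cite{Kas}.

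\subsection{Notation for abaci}

To a partition $\lambda$ and an integer $s$, attach the \emph{beads} $\lambda_i-i+s$, $i\ge1$. The other integers are the \emph{holes}. Every set $Y\subset\Z$ that is bounded below and contains all large integers is the set of holes of a unique pair $(\lambda,s)$. We call such a $Y$ a \emph{hole set} of \emph{charge} $s$. Let $N_Y(z)$ be the number of holes less than $z$. The bead $x$ of row $i$ satisfies $N_Y(x)=\lambda_i$, and
\begin{equation}\label{eq:count}
\#\{\text{beads}\ge z\}=s-z+N_Y(z).
\end{equation}

For $j\ge1$, a \emph{$j$-abacus} is a sequence $\bY=(Y_c)_{c\in\Z}$ of hole sets with $Y_{c+m}=Y_c+j$. Write $N_c:=N_{Y_c}$, and let $y_c(k)$ be the $k$-th smallest element of $Y_c$. We say that $\bY$ is
\begin{itemize}
\item \emph{cylindric} if $N_{c+1}(z)\le N_c(z)$ for all $c$ and $z$;
\item \emph{tight at $k$} if $y_c(k+1)\le y_{c+1}(k)$ for some $c$;
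\item \emph{tight} if it is tight at every $k\ge1$.
\end{itemize}

A multipartition is the same thing as an $e$-abacus with charges $s_c$. Adding a node of residue $i$ moves a bead from $z-1$ to $z$ for some $z\equiv i\pmod e$.

Let $r_i$ act on $\Z$, and so on multipartitions, by interchanging $z-1$ and $z$ for all $z\equiv i\pmod e$. This adds every addable node of residue $i$ and removes every removable one. The difference between the numbers of these nodes is $\langle\wt\lambda,\alpha_i^\vee\rangle$, so
\begin{equation}\label{eq:weyl}
\wt(r_i\lambda)=r_i\wt\lambda .
\end{equation}
The $r_i$ generate the affine symmetric group. It consists of all permutations $w$ of $\Z$ with $w(z+e)=w(z)+e$ and $\sum_{z=1}^e(w(z)-z)=0$.

\subsection{Two lemmas on abaci}

\begin{lemma}\label{lem:compare}
Let $Y$ and $\tilde Y$ be the hole sets of $(\lambda,s)$ and $(\tilde\lambda,\tilde s)$. Let $g$ be an integer such that $f:=\tilde s-s+g\ge0$. Then $N_{\tilde Y}(z)\le N_Y(z)+g$ for all $z$ if and only if $\lambda_i\ge\tilde\lambda_{i+f}-g$ for all $i\ge1$.
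\end{lemma}

\begin{proof}
By \eqref{eq:count}, the first condition says that, for each $z$, the number of beads $\ge z$ for $\tilde Y$ exceeds that for $Y$ by at most $f$. Equivalently, for each $i\ge1$, the $(i+f)$-th largest bead for $\tilde Y$ is at most the $i$-th largest bead for $Y$. This reads $\tilde\lambda_{i+f}-i-f+\tilde s\le\lambda_i-i+s$.
\end{proof}

\begin{lemma}\label{lem:tight}
A cylindric $j$-abacus is tight at $k$ if and only if the beads of the rows of length $k$, for $1\le c\le m$, miss some class modulo $j$. In particular, a multipartition is FLOTW if and only if its abacus is cylindric and tight.
\end{lemma}

\begin{proof}
The beads in question are the integers in the open intervals $I_c=(y_c(k),y_c(k+1))$. Since $I_{c+m}=I_c+j$, a class is missed exactly when some integer $z$ lies in no $I_c$, $c\in\Z$. As the abacus is cylindric, both endpoints of $I_c$ increase weakly with $c$.

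If $y_c(k+1)\le y_{c+1}(k)$, then $z=y_c(k+1)$ lies in none of the intervals. Conversely, suppose that $z$ lies in none of them, and take the largest $c$ with $y_c(k)<z$. Then $y_c(k+1)\le z\le y_{c+1}(k)$.

For the last claim, use Lemma~\ref{lem:compare} with $g=0$, and note that the residue at the end of a row is the class of its bead modulo $e$.
\end{proof}

\section{Split multipartitions}\label{sec:split}

Fix $j$ with $1\le j<e$. An integer is of the \emph{first kind} if it is congruent to one of $0,\ldots,j-1$ modulo $e$, and of the \emph{second kind} otherwise. Let $\iota'$ and $\iota''$ be the increasing bijections from $\Z$ to these two sets, normalized by $\iota'(0)=0$ and $\iota''(0)=j$. The abacus of a multipartition decomposes as
\[
Y_c=\iota'(Y'_c)\sqcup\iota''(Y''_c),
\]
where $\bY'$ is a $j$-abacus and $\bY''$ is an $(e-j)$-abacus. We use primes for all data attached to them.

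Let $u_c$ be the charge of $Y_c'$. The maps $\iota'$ and $\iota''$ send negative integers to negative integers, and nonnegative ones to nonnegative ones. So \eqref{eq:count} at $z=0$ shows that $Y_c''$ has charge $s_c-u_c$. Let $\sigma^{(c)}$ be the partition of $Y_c''$, and put $|\sigma|:=\sum_{c=1}^m|\sigma^{(c)}|$.

\begin{definition}
A multipartition is \emph{$j$-split} if
\begin{itemize}
\item[(S1)] $\bY'$ is cylindric and tight;
\item[(S2)] $N''_{c+1}(z)-u_{c+1}\le N''_c(z)-u_c$ for all $c$ and $z$.
\end{itemize}
\end{definition}

Since $N_c'(z)=z-u_c$ for large $z$, condition (S1) gives
\begin{equation}\label{eq:u}
u_c\le u_{c+1},\qquad u_{c+m}=u_c+j .
\end{equation}
By Lemma~\ref{lem:compare} with $g=u_{c+1}-u_c$, condition (S2) is equivalent to
\begin{equation}\label{eq:burge}
\sigma^{(c)}_i-u_c\ge\sigma^{(c+1)}_{i+s_{c+1}-s_c}-u_{c+1}\qquad(c\in\Z,\ i\ge1).
\end{equation}
Thus a $j$-split multipartition amounts to a tight cylindric $j$-abacus $\bY'$ together with any solution $\sigma$ of \eqref{eq:burge}. No tightness is imposed on $\sigma$, and this is why no auxiliary factor will be needed.

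\begin{theorem}\label{thm:split}
There is an explicit weight-preserving bijection from $\cK$ to the set of $j$-split multipartitions.
\end{theorem}

Let $T$ be the permutation of $\Z$ that subtracts $e(e-j)$ from the integers of the first kind and adds $ej$ to those of the second kind. Its displacements sum to zero over a period, so $T$ is a product of reflections $r_i$. It translates all the $Y_c'$ by one common amount, and all the $Y_c''$ by another. Hence $\lambda$ is $j$-split if and only if $T\lambda$ is.

\begin{lemma}\label{lem:far}
Let $|\lambda|=n$ and $L=n+4$. Then $\lambda$ is $j$-split if and only if $T^L\lambda$ is FLOTW.
\end{lemma}

\begin{proof}
For $1\le c\le m+1$ we have $1\le s_c\le2e$. So the holes of $\lambda^{(c)}$ are greater than $-n$, and its beads are less than $n+2e$. The map $T^L$ moves each integer by at least $eL\ge n+4e$. From now on, let $\bY$ be the abacus of $T^L\lambda$. For $1\le c\le m+1$, it has the following property:
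\begin{equation}\label{eq:far}
\begin{gathered}
\text{every $z\ge0$ of the first kind is a hole,}\\
\text{and every $z\le e$ of the second kind is a bead.}
\end{gathered}
\end{equation}
By Lemma~\ref{lem:tight}, we must show that $\bY$ satisfies (S1) and (S2) if and only if it is cylindric and tight. By periodicity, it suffices to compare $c$ with $c+1$ for $1\le c\le m$.

Given $z$, let $z'$ and $z''$ be the least integers with $\iota'(z')\ge z$ and $\iota''(z'')\ge z$. Then $N_c(z)=N_c'(z')+N_c''(z'')$. By \eqref{eq:far} and \eqref{eq:count}, we have $N_c'(x)=x-u_c$ for $x\ge0$, and $N_c''(x)=0$ for $x\le0$. Therefore
\[
N_c(z)=\begin{cases}N_c'(z')&\text{if }z\le0,\\ z'+N_c''(z'')-u_c&\text{if }z\ge0.\end{cases}
\]
In the first range $z'$ takes all values $\le0$, and in the second range $z''$ takes all values $\ge0$. Moreover, the inequality $N'_{c+1}(x)\le N'_c(x)$ is the same for all $x\ge0$, and the inequality (S2) is the same at all arguments $\le0$. It follows that $\bY$ is cylindric if and only if $\bY'$ is cylindric and (S2) holds.

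Assume these equivalent conditions, and put $k_0:=N_1(0)$. Then $N_c'(0)=N_c(0)\le k_0$ for $1\le c\le m$. We show that $\bY$ and $\bY'$ are tight at the same values of $k$.

First let $k>k_0$, and let $1\le c\le m$. A bead for $Y_c$ in a row of length $k$ is positive, so by \eqref{eq:far} it is not divisible by $e$. All beads for $Y_c'$ are negative, so $Y_c'$ has no row of length $k$. By Lemma~\ref{lem:tight}, both abaci are tight at $k$.

Now let $k\le k_0$. Since $0\in Y_1$, for $1\le c\le m+1$ we have
\[
N_c(e+1)\ge N_{m+1}(e+1)=N_1(1)=k_0+1 .
\]
So the first $k+1$ holes of $Y_c$ are at most $e$, and by \eqref{eq:far} they are all of the first kind. Hence $y_c(k)=\iota'(y_c'(k))$ and $y_c(k+1)=\iota'(y_c'(k+1))$. As $\iota'$ is increasing, $\bY$ is tight at $k$ if and only if $\bY'$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix a weight $\mu=\Lambda-\sum_i b_i\alpha_i$ with $b_i\ge0$, and put $L=\sum_i b_i+4$. Use (F1), and then use (F2) along a fixed word for $T$, repeated $L$ times. This maps the Kleshchev multipartitions of weight $\mu$ bijectively to the FLOTW multipartitions of weight $T^L\mu$. Finally, apply the permutation $T^{-L}$ to the abacus. By \eqref{eq:weyl} and Lemma~\ref{lem:far}, this is a bijection onto the $j$-split multipartitions of weight $\mu$.
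\end{proof}

\section{Twisted cylindric partitions}\label{sec:twist}

Fix a sequence $\bu$ satisfying \eqref{eq:u}. The solutions of \eqref{eq:burge} are known to be counted by an alternating sum, which is essentially a $W$-algebra character \cite{FFJMM,GK}. We decompose them bijectively.

\subsection{Arrays}

Encode $\sigma$ by the integer array
\[
\Pi(c,p_c-i):=\sigma_i^{(c)}-u_c\qquad(c\in\Z,\ i\ge1).
\]
Its cells are the pairs $(c,d)$ with $d<p_c$. We call $c$ the \emph{row} and $d$ the \emph{diagonal} of the cell. The solutions of \eqref{eq:burge} correspond exactly to the arrays such that
\begin{itemize}
\item[(B1)] $\Pi(c,d)\ge\Pi(c,d-1)$ and $\Pi(c,d)\ge\Pi(c+1,d+1)$;
\item[(B2)] $\Pi(c+m,d+t)=\Pi(c,d)-j$;
\item[(B3)] $\Pi(c,d)=-u_c$ whenever $p_c-d$ is large enough.
\end{itemize}
Denote this set of arrays by $\cB(\bp)$. The definition makes sense for every strictly increasing sequence $\bp$ with $p_{c+m}=p_c+t$. The diagonal sums
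\[
D_d:=\sum_{c:\,p_c>d}\big(\Pi(c,d)+u_c\big)
\]
are finite and nonnegative, and they have period $t$. We put $|\Pi|:=\sum_{d=1}^tD_d=|\sigma|$.

If $z$ is a gap, then the diagonals $z-1$ and $z$ meet the same rows. Hence
\[
\tau(\Pi):=\sum_{\substack{1\le z\le t\\ z\text{ a gap}}}(D_z-D_{z-1})\ge0 .
\]
Equality holds if and only if $\Pi(c,z)=\Pi(c,z-1)$ for every $c$ and every gap $z<p_c$. In that case we call $\Pi$ \emph{flat}.

\begin{theorem}\label{thm:peel}
There is an explicit bijection $\Pi\mapsto(\eta,\Pi^*)$ from $\cB(\bp)$ to the set of pairs with $\eta\in\cE$ and $\Pi^*\in\cB(\bp)$ flat, such that $|\Pi|=|\eta|+|\Pi^*|$.
\end{theorem}

\subsection{Removing a corner}

Suppose that $d:=p_c-1$ is a gap of $\bp$. Let $\hat\bp$ be obtained by lowering $p_c$, and each of its translates $p_{c+km}$, by one. For $\Pi\in\cB(\bp)$ and $k\ge c$, let $a_k$ and $b_k$ be the smaller and the larger of the two numbers $\Pi(k,d-1)$ and $\Pi(k+1,d+1)$. Put
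\[
x:=\Pi(c,d)-b_c .
\]
Define $\hat\Pi$ by deleting the cell $(c,d)$ and setting
\begin{equation}\label{eq:toggle}
\hat\Pi(k,d):=a_{k-1}+b_k-\Pi(k,d)\qquad(k>c).
\end{equation}
Do the same on the other diagonals congruent to $d$ modulo $t$, as required by (B2), and leave the remaining entries unchanged.

\begin{lemma}\label{lem:toggle}
The map $\Pi\mapsto(x,\hat\Pi)$ is a bijection from $\cB(\bp)$ to $\Z_{\ge0}\times\cB(\hat\bp)$, and
\begin{equation}\label{eq:D}
\hat D_d=D_{d-1}+D_{d+1}-D_d+x .
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(c,d+1)$ and $(c-1,d-1)$ are not cells. So the inequalities (B1) that involve diagonal $d$ are
\[
b_c\le\Pi(c,d),\qquad b_k\le\Pi(k,d)\le a_{k-1}\quad(k>c).
\]
For $\hat\bp$, they are the same with the first one omitted. The first says that $x\ge0$, and \eqref{eq:toggle} reverses each interval $[b_k,a_{k-1}]$. The numbers $a_k$ and $b_k$ are not changed by the map. For large $k$, we have $a_{k-1}=b_k=-u_k$ by \eqref{eq:u}, so (B3) is preserved in both directions. This proves bijectivity.

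For large $K$ we have $b_K=\Pi(K,d-1)$, and therefore
\[
\sum_{k=c+1}^K(a_{k-1}+b_k)=\sum_{k=c}^K\Pi(k,d-1)+\sum_{k=c+1}^K\Pi(k,d+1)-b_c .
\]
Subtracting $\sum_{k=c+1}^K\Pi(k,d)$ gives
\[
\sum_{k=c+1}^K\hat\Pi(k,d)=\sum_{k=c}^K\Pi(k,d-1)+\sum_{k=c+1}^K\Pi(k,d+1)-\sum_{k=c}^K\Pi(k,d)+x .
\]
Each sum starts at the first cell of its diagonal. Adding $u_k$ to every summand changes both sides by the same amount, and gives \eqref{eq:D}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:peel}}

Think of the $p_c$ as particles on $\Z$. The move of Lemma~\ref{lem:toggle} interchanges the particle at $d+1$ with the gap at $d$, periodically. Label every particle and every gap by its initial position, and let $\kappa(z)$ be the label currently at $z$. For the current array, put
\[
\|\Pi\|:=\sum_{d=1}^t\big(\kappa(d+1)-\kappa(d)\big)D_d .
\]
Initially $\|\Pi\|=|\Pi|$. Consider a move at $d$, and let $h=\kappa(d+1)-\kappa(d)$ before the move. The coefficient of $D_d$ changes from $h$ to $-h$, and the coefficients of $D_{d-1}$ and $D_{d+1}$ each increase by $h$. By \eqref{eq:D}, the move lowers $\|\Pi\|$ by exactly $hx$.

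A \emph{round} moves every particle one step to the left, each run of adjacent particles being treated from left to right. Perform $ke$ rounds, where $k\ge1$. The gaps keep their relative order. So the particle labeled $p_c$ is interchanged, once each, with the $ke$ gaps whose labels $z$ satisfy $p_c-kt<z<p_c$. Record the number $x$ produced by that move as the multiplicity of the hook $(c,z)$ in a multiset $\eta$. The value of $h$ for the move is $p_c-z$, the length of the hook. The hooks met in this way are exactly those of length less than $kt$.

At the end, every particle has moved $ke$ steps to the left, and every gap has moved $km$ steps to the right. Thus $\kappa(z)=z+ke$ at a particle, and $\kappa(z)=z+ke-kt$ at a gap. Shifting the diagonals of the final array by $ke$ gives an array $\Pi^*\in\cB(\bp)$. The final value of $\|\cdot\|$ is then $|\Pi^*|+kt\,\tau(\Pi^*)$.

By Lemma~\ref{lem:toggle}, we have obtained a bijection from $\cB(\bp)$ to the set of all pairs $(\eta,\Pi^*)$ in which $\Pi^*\in\cB(\bp)$ and $\eta$ uses only hooks of length less than $kt$. It satisfies
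\[
|\Pi|=|\eta|+|\Pi^*|+kt\,\tau(\Pi^*).
\]
For the arrays with $|\Pi|=n$, take $k=n+1$. The pairs for which the right side equals $n$ are then exactly those with $\eta\in\cE$, $\Pi^*$ flat and $|\eta|+|\Pi^*|=n$. \qed

\subsection{Flat arrays}

\begin{lemma}\label{lem:flat}
The flat arrays in $\cB(\bp)$ are in bijection with the sequences of partitions $\rho^{(c)}=\rho^{(c+m)}$ such that
\begin{equation}\label{eq:rho}
u_c-\rho_i^{(c)}\le u_{c+1}-\rho_i^{(c+1)}\qquad(c\in\Z,\ i\ge1).
\end{equation}
Under this bijection,
\begin{equation}\label{eq:flatsize}
|\Pi|=\sum_{c=1}^m\sum_{i\ge1}(p_{c-i+1}-p_{c-i})\,\rho_i^{(c)} .
\end{equation}
\end{lemma}

\begin{proof}
An array is flat exactly when each row $c$ is constant on each interval $p_{c-i}\le d<p_{c-i+1}$, $i\ge1$. Call this constant $\rho_i^{(c)}-u_c$. Then \eqref{eq:flatsize} is immediate. The first inequality of (B1), together with (B2) and (B3), says that the $\rho^{(c)}$ form a periodic sequence of partitions. The second inequality of (B1) at $d=p_{c-i+1}-1$ is \eqref{eq:rho}. At any other $d$ in the interval it reads $\rho_i^{(c)}-u_c\ge\rho_{i+1}^{(c+1)}-u_{c+1}$, which follows from \eqref{eq:rho}.
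\end{proof}

\section{The generating functions for blocks}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $j=1$. Both $\omega$ and $\deg$ depend only on the weight. So, by Theorem~\ref{thm:split}, we may replace $\cK$ by the set of $1$-split multipartitions.

\smallskip
\emph{The abacus $\bY'$.} By Lemma~\ref{lem:tight}, a cylindric $1$-abacus is tight if and only if all its partitions are empty. Hence $\bY'$ amounts to an arbitrary weakly increasing integer sequence $\bu$ with $u_{c+m}=u_c+1$. These sequences are precisely
\[
w_c(k):=\Big\lceil\frac{c+k}m\Big\rceil\qquad(k\in\Z).
\]
They satisfy $\sum_{c=1}^mw_c(k)=m+k$ and
\begin{equation}\label{eq:w}
w_c(k+1)-w_c(k)=\begin{cases}1&\text{if }c\equiv-k\pmod m,\\0&\text{otherwise.}\end{cases}
\end{equation}
For the empty multipartition, $u_1=\cdots=u_m=1$, because $1\le s_c\le e$. A node of residue $0$ moves a bead onto a multiple of $e$, and a node of residue $1$ moves a bead off one. Therefore $\sum_{c=1}^m u_c=m+\omega$, where $\omega=\omega(\lambda)$, and so
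\[
u_c=w_c(\omega).
\]
A $1$-split multipartition is thus an arbitrary integer $\omega$ together with an array $\Pi\in\cB(\bp)$ for this $\bu$. Theorem~\ref{thm:peel} replaces $\Pi$ by a pair $(\eta,\Pi^*)$.

\smallskip
\emph{The flat array.} Condition \eqref{eq:rho} says that, for each $i$, there is an integer $\nu_i$ with
\[
u_c-\rho_i^{(c)}=w_c(\omega-\nu_i)\qquad\text{for all }c.
\]
By \eqref{eq:w}, the $\rho^{(c)}$ are all partitions if and only if $\nu=(\nu_1,\nu_2,\ldots)$ is a partition. In that case, $\rho_i^{(c)}$ counts the $k\in\{1,\ldots,\nu_i\}$ with $c\equiv k-\omega\pmod m$. The sum \eqref{eq:flatsize} telescopes to
\begin{equation}\label{eq:nu}
|\Pi^*|=\sum_{i\ge1}\big(p_{\nu_i-i+1-\omega}-p_{-i+1-\omega}\big).
\end{equation}

The map
\[
(\omega,\nu)\longmapsto M:=\{\nu_i-i+1-\omega: i\ge1\}
\]
is a bijection onto the subsets of $\Z$ that differ from $\Z_{\le0}$ in finitely many elements. Let $\alpha$ have the parts $-p_c$ with $c\le0$ and $c\notin M$. Let $\beta$ have the parts $p_c$ with $c\ge1$ and $c\in M$. Then $\ell(\alpha)-\ell(\beta)=\omega$, and $\lambda\mapsto(\eta,\alpha,\beta)$ is a bijection onto the required triples.

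Let $F(\omega)$ be the value of $|\alpha|+|\beta|$ when $\nu$ is empty. Inserting an element $c$ into $M$ always adds $p_c$ to $|\alpha|+|\beta|$. Hence
\begin{equation}\label{eq:F}
F(0)=0,\qquad F(\omega+1)-F(\omega)=-p_{-\omega},
\end{equation}
and, by \eqref{eq:nu},
\begin{equation}\label{eq:ab}
|\eta|+|\alpha|+|\beta|=|\eta|+|\Pi^*|+F(\omega)=|\sigma|+F(\omega).
\end{equation}

\smallskip
\emph{The degree.} It remains to show that $\deg\lambda=|\sigma|+F(\omega)$. Define $\phi$ on $\Z$ by $\phi(0)=0$ and
\[
\phi(z)-\phi(z-1)=\begin{cases}1/2&\text{if }z\equiv0,1\pmod e,\\1&\text{otherwise.}\end{cases}
\]
Then $\phi(\iota'(z))=(e-1)z$ and $\phi(\iota''(z))=z+\frac12$. Put
\[
E(\lambda):=\sum_{c=1}^m\bigg(\sum_{z\ge0,\ z\notin Y_c}\phi(z)-\sum_{z<0,\ z\in Y_c}\phi(z)\bigg).
\]
Adding the nodes of $\lambda$ one at a time shows that
\[
E(\lambda)-E(\emptyset)=|\lambda|-\frac{C_0(\lambda)+C_1(\lambda)}2 .
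\]
On the other hand, in the $c$-th summand of $E(\lambda)$, the integers of the first kind contribute $(e-1)\binom{u_c}2$. Those of the second kind contribute $|\sigma^{(c)}|+(s_c-u_c)^2/2$. So $E(\lambda)=|\sigma|+G(\omega)$ and $E(\emptyset)=G(0)$, where
\[
G(\omega):=\sum_{c=1}^m\bigg(\frac{(s_c-w_c(\omega))^2}2+(e-1)\binom{w_c(\omega)}2\bigg).
\]
Consequently,
\[
\deg\lambda=|\sigma|+G(\omega)-G(0)+\frac{\omega^2}2 .
\]

Choose $c\in\{1,\ldots,m\}$ and $k\in\Z$ with $c+\omega=km$. When $\omega$ increases by one, $w_c$ rises from $k$ to $k+1$, and the other terms of $G$ do not change. Thus
\[
G(\omega+1)-G(\omega)=\tfrac12-(s_c-k)+(e-1)k=\tfrac12-s_{-\omega}.
\]
The increment of $G(\omega)+\omega^2/2$ is therefore $1+\omega-s_{-\omega}=-p_{-\omega}$. By \eqref{eq:F}, we get $G(\omega)-G(0)+\omega^2/2=F(\omega)$. Together with \eqref{eq:ab}, this proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:two}}

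Take $e=2$, with $s_1=\cdots=s_{m-a}=1$ and the remaining $a$ charges equal to $2$. Conjugation preserves residues modulo $2$, so by (F1) we may use $\Lambda^{a,m}$ as $\cK$. Here $t=m+2$, and the gaps are the integers congruent to $0$ or $-a-1$ modulo $t$.

Hence the allowed parts of $\alpha$ are the positive integers $\not\equiv0,\,a+1$. The allowed parts of $\beta$ are those $\not\equiv0,\,-a-1$. The lengths of the hooks $(c,z)$ with $z\equiv-a-1$ run once through the first of these sets. The lengths of those with $z\equiv0$ run once through the second.

Take the parts of $\alpha$ and $\beta$ as the overlined parts of the first and second overpartitions. Take the lengths of the two classes of hooks in $\eta$ as their respective non-overlined parts. The result now follows from Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:factor}}

Take $j=e-1$, and identify $\cK$ with the set of $j$-split multipartitions $(\bY',\Pi)$ by Theorem~\ref{thm:split}. The integers of the second kind now form a single class modulo $e$. So adding a node to some $\sigma^{(c)}$ moves a bead of $Y_c$ by $e$, which raises every $C_i$ by one. It follows that $C_i(\bY',\Pi)-|\Pi|$ depends only on $i$ and $\bY'$.

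Keep $\bY'$ fixed, and replace $\Pi$ by $(\eta,\Pi^*)$ as in Theorem~\ref{thm:peel}. Let $\rho$ correspond to $\Pi^*$ under Lemma~\ref{lem:flat}. Define a partition $\gamma$ by
\[
\gamma_i-\gamma_{i+1}=\min_c\big(\rho_i^{(c)}-\rho_{i+1}^{(c)}\big)\qquad(i\ge1),
\]
and subtract $\gamma$ from every $\rho^{(c)}$. This preserves \eqref{eq:rho}. It gives a flat array $\Pi^\circ$ for which all these minima vanish. Conversely, any partition $\gamma$ may be added to such an array, and it is then recovered by the formula above. Since $\sum_{c=1}^m(p_{c-i+1}-p_{c-i})=t$, equation \eqref{eq:flatsize} gives
\[
|\Pi|=|\Pi^\circ|+|\eta|+t|\gamma| .
\]
Let $\cK^\circ$ be the set of all pairs $\lambda^\circ=(\bY',\Pi^\circ)$ of this form. This proves the first assertion. Summing over $\eta$ and $\gamma$ produces the factor $H(q)/\prod_{n\ge1}(1-q^{tn})$. By \eqref{eq:AM}, this is the factor in \eqref{eq:factor}. \qed

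\section{Concluding Remarks}\label{sec:end}

Jacobi's triple product identity turns \eqref{eq:two} into a formula for each value of $\omega$. Let $t=m+2$ and $R=\{1,\ldots,m+1\}\setminus\{a+1\}$. In the usual $q$-Pochhammer notation,
\[
\sum_{n\ge0}|\Lambda_\omega^{a,m}(n)|\,q^{(n+\omega^2)/2}
=\frac{(q^{a+1},q^{t-a-1};q^t)_\infty}{(q;q)_\infty^2\,(q^t;q^t)_\infty^{m-2}}
\sum_{\substack{k\in\Z^R\\ \sum_rk_r=\omega}}q^{\sum_{r\in R}\left(t\binom{k_r}2+rk_r\right)} .
\]
The last sum is a positive definite theta series of rank $m-1$. For $m=2$ it is again a triple product, and one recovers the level $2$ identities of \cite{CLSXY}. Setting $y=-1$ in \eqref{eq:two} gives a relation that holds in every level:
\[
\sum_{\omega\in\Z}(-1)^\omega\,|\Lambda_\omega^{a,m}(2k-\omega^2)|=0\qquad(k\ge1).
\]

Two questions are not settled here. For $e\ge3$, the product \eqref{eq:main} records only two statistics of a block, whereas Theorem~\ref{thm:factor} records all of them but leaves a quotient for which we have no product formula. Also, because of the term $\omega^2/2$ in the degree, our construction does not prove \eqref{eq:AM} itself bijectively. It would be interesting to know whether the method can be modified to do so.

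\end{document}
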